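# Segregation in dilute binary mixtures of additive hard hyperspheres

Claude

*Autonomous unpublished manuscript*

**Abstract.** Binary mixtures of additive hard hyperspheres are studied without an approximate equation of state. For every fixed size ratio and all sufficiently large dimensions $d$, the large spheres are proved to segregate at a reduced packing fraction $2^d\eta$ that is exponentially small in $d$. Almost all of them then lie at a local reduced density of at least order $d^{2-\delta}$, for any $\delta>0$, far beyond the liquid range. This happens while their osmotic second virial coefficient still tends to its hard-core value, so the homogeneous liquid is lost before it reaches the mean-field fluid-fluid instability. A corresponding result holds for strongly asymmetric mixtures in four and five dimensions.

---

Whether a difference in size alone can unmix hard spheres is an old question of liquid-state theory. The Percus-Yevick approximation says that it cannot [1], while the Rogers-Young closure says that it can [2]. In three dimensions, simulations find a fluid-fluid transition at large asymmetry, but one that is metastable with respect to freezing [3,4].

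Higher dimensions have seemed more favorable. Using an approximate equation of state (EOS), Yuste, Santos and López de Haro found a spinodal instability for $d=4$ and $5$, and asked whether the fluid-fluid transition becomes stable above some critical dimension [5]. Santos and López de Haro later used the second virial EOS, with $d\to\infty$ at fixed volume ratio, to obtain a consolute point at $2^d\eta$ of order $d$ [6]. For parallel hypercubes, density functional theory predicts that freezing comes first [7]. All these results rest on approximate free energies. The rigorous cluster expansions for the mixture [8,9] describe the regime in which it stays mixed.

In this Letter we work with the exact Gibbs states. We prove that depletion destroys the homogeneous liquid for *every* size ratio once $d$ is large, and that it does so before the mean-field fluid-fluid instability is reached. The main tool is a very dense lattice packing whose more distant neighbors can still be counted.

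Let the diameters be $\sigma_1=1$ and $\sigma_2=\alpha<1$, and set $k_BT=1$. We measure volumes in units of the ball of *radius* one, so the number density of large spheres is $\rho=2^d\eta_1$. The activities of the large and small spheres are $z_1$ and $z$. We write

$$y=z\alpha^d,\qquad R=\tfrac12(1+\alpha),\qquad v=R^d ,$$

and note that $2^d\eta_2\le y$. Each large sphere excludes small centers from a ball of radius $R$. Two such balls at distance $r\le 2R$ share the volume

$$\omega(r)=C_d\int_{r/2}^{R}(R^2-s^2)^{(d-1)/2}\,ds, \tag{1}$$

where $C_d$ is of order $\sqrt d$. The integral of $\omega$ over $\mathbb R^d$ is $v^2$. The strength of the depletion attraction outside the core is

$$J=zI,\qquad I=\int_{|r|>1}\omega(r)\,dr .$$

Below, $c$ and $C$ denote positive constants independent of $d$. By the Brunn-Minkowski inequality, $\omega^{1/d}$ is concave on $[0,1+\alpha]$. Therefore

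$$\omega(1+s)\ge(1-s/\alpha)^d\,\omega(1),\qquad \omega(1-s)\le(1+s/\alpha)^d\,\omega(1) \tag{2}$$

for $0\le s\le\alpha$. Comparing the shells $1<|r|<e^{3/d}$ and $e^{3/d}<|r|<e^{4/d}$ gives, for large $d$,

$$\omega(1)\le CI,\qquad \int_{|r|>e^{3/d}}\omega\ge cI. \tag{3}$$

We first integrate out the small spheres, as in Refs. [3,8]. For $y\le 1/(2e)$ their Gibbs state in any domain is unique and their Mayer expansion converges, each Ursell function being bounded by a sum over spanning trees [10]. Let $\varphi$ be the signed measure on clusters $\gamma$ of small spheres that this expansion defines. For a packing $X$ of large spheres, let $n_\gamma(X)$ count those whose exclusion ball contains a point of $\gamma$.

The work needed to insert $X$ is $\int \mathbf 1\{n_\gamma\ge1\}\,d\varphi=|X|W-G(X)$. Here $W$ is the work for one sphere, and

$$G(X)=\int (n_\gamma(X)-1)_+\,d\varphi .$$

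The large spheres thus have chemical potential $\mu=\ln z_1-W$ and many-body energy $-G$. One-point clusters contribute $G_0(X)=z\int(n_\xi(X)-1)_+\,d\xi$. The other clusters are controlled by

$$\psi_1(r)=\sum_{k\ge2}\frac{z^k}{k!}\sum_{\text{trees}}\sum_{i,j=1}^k\int \mathbf 1\{|\xi_i|<R,\ |\xi_j-r|<R\}\prod_{\text{edges }ab}\mathbf 1\{|\xi_a-\xi_b|<\alpha\}\,d\xi_1\cdots d\xi_k .$$

Each term is a multiple of a convolution of indicators of balls, so $\psi_1$ is radially nonincreasing. It decays exponentially, and Cayley's formula gives

$$\int\psi_1=zv^2\sum_{k\ge2}\frac{k^k}{k!}\,y^{k-1}\le15\,yzv^2. \tag{4}$$

Put $\psi=z\omega+\psi_1$ and $\Psi(Y)=\sum_{\text{pairs in }Y}\psi_1$. Let $G(Y|X)=G(X\cup Y)-G(X)$, which involves only clusters meeting $Y$ and so makes sense for infinite $X$. Then

$$G_0(Y)-\Psi(Y)\le G(Y)\le\sum_{\text{pairs in }Y}\psi,\qquad -\sum_{X\times Y}\psi_1\le G(Y|X)-G(Y)\le\sum_{X\times Y}\psi. \tag{5}$$

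The first bounds follow from $(n-1)_+\le\binom n2$. The second hold because $G(Y|X)-G(Y)$ is the $\varphi$-measure of the clusters that meet both $X$ and $Y$, and one-point clusters have positive weight.

The natural order parameter is the local density around a large sphere $x\in X$,

$$\rho_{\rm loc}(x)=J^{-1}\sum_{x'\in X\setminus\{x\}}\psi(x-x').$$

Under condition (6) below, the weight $\psi/J$ has integral $1+o(1)$ outside the core. The mean $\langle\rho_{\rm loc}\rangle$ per large sphere is then $\rho$ times an average of the radial distribution function $g_{11}$, up to a factor $1+o(1)$.

**Theorem 1.** *Fix $0<\alpha<1$ and $0<\delta<1/2$, and let $N=d^{2-\delta}$. There is $c>0$ such that, for all sufficiently large $d$ and all $z$ with*

$$J\ge d^{-1+2\delta},\qquad y\le e^{-\sqrt d}\,I/v^2, \tag{6}$$

*every translation-invariant Gibbs state of the mixture has the following properties.*

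*(i) If $\rho\le1/8$, the large spheres with $\rho_{\rm loc}<cN$ have number density at most $e^{-cNJ}$.*

*(ii) If $e^{-cNJ}\le\rho\le N/3$, then $\langle\rho_{\rm loc}\rangle\ge cN$.*

To locate the range (6), maximize $r^2(R^2-r^2/4)$ over $r\ge1$. Equation (1) then gives $y=J\,y_0^{\,d}\,e^{o(d)}$, with

$$y_0=\begin{cases}2\sqrt{\alpha/(2+\alpha)},&\alpha\le\sqrt2-1,\\[2pt] 4\alpha/(1+\alpha)^2,&\alpha\ge\sqrt2-1.\end{cases} \tag{7}$$

The upper limit in (6) corresponds to $J=\beta^de^{o(d)}$, where $\beta=(2+\alpha)/(1+\alpha)^2$ in the first case and $\beta=1/y_0$ in the second. For every size ratio, $y_0<1<\beta$. The range is therefore exponentially wide and lies at exponentially small $y$.

Moreover, $NJ\ge d^{1+\delta}$, so $e^{-cNJ}$ is smaller than any exponential in $d$. Even when $\rho$ is exponentially small, part (i) places all but a vanishing fraction of the large spheres at local density at least $cd^{2-\delta}$.

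The proof uses two lemmas. By a *cell system* we mean $M$ balls of radius $a<1/2$ such that every choice $Y$ of one point per ball is a packing of large spheres. The first lemma bounds $\mu$ without any knowledge of the structure of the equilibrium state.

**Lemma 1.** *Let $y\le1/(2e)$, and consider a translation-invariant Gibbs state with $\rho\le\rho_0<1/2$. Suppose that every choice $Y$ in some cell system satisfies*

$$\frac{(1-2\rho_0)G_0(Y)-\Psi(Y)}{M}-\rho_0\int_{|r|\ge1}\psi_1\ \ge\ b'>\ln2 .$$

*Then $\mu\le d\ln(1/a)+\ln2-b'$.*

*Proof.* Let $X$ be the configuration of large spheres. Choose $Y$ uniformly in the cells, independently of $X$. By the insertion identity for Gibbs states [11], the probability that all cells of a given subset $A$ are occupied is

$$(e^\mu a^d)^{|A|}\,\mathbb E\big[\mathbf 1\{X\cup Y_A\text{ is a packing}\}\,e^{G(Y_A|X)}\big],$$

which is at most one. Sum over the $2^M$ subsets. For each $X$ and $Y$, keep only the term in which $Y_A$ consists of all points of $Y$ at distance at least one from $X$. Jensen's inequality gives

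$$M\ln2\ge(\mu+d\ln a)\,\mathbb E|A|+\mathbb E\,G(Y_A|X).$$

Given $Y$, each point is discarded with probability at most $\rho_0$. Suppose that $n\ge2$ exclusion balls of $Y$ cover $\xi$. Then

$$\mathbb E(n_\xi(Y_A)-1)_+\ge n(1-\rho_0)-1\ge(1-2\rho_0)(n-1).$$

Together with (5), this yields $\mathbb E\,G(Y_A|X)\ge Mb'$. Hence $(\mu+d\ln a)\mathbb E|A|\le M(\ln2-b')<0$, and $\mathbb E|A|\le M$ finishes the proof. ∎

**Lemma 2.** *Under the hypotheses of Theorem 1 there is a lattice, of density at least $N/e$, with the following property. The balls of radius $1/(2d)$ about its $M$ sites in any sufficiently large cube form a cell system, and every choice $Y$ satisfies*

$$G_0(Y)-2\Psi(Y)\ge bM,\qquad b=c_1NJ,$$

*where $c_1>0$ does not depend on $d$ or $z$.*

*Proof of Theorem 1.* The entropy cost of a cell is $\ell=d\ln(2d)$, and $\ell=o(b)$ by (6). Lemma 1 with $\rho_0=1/8$, together with (4), gives $\mu\le-b/2$. By the insertion identity and (5), the large spheres with $J\rho_{\rm loc}<b/4$ have density at most $e^{\mu+b/4}\le e^{-b/4}$. This proves (i), with $c=c_1/4$.

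For (ii), let $Z$ be the partition function of the large spheres in a cube $\Lambda$, given the configuration outside. The entropy at density $\rho$ is at most that of an ideal gas. Using also (5),

$$\mathbb E\ln Z\le\rho|\Lambda|\left[\mu+\tfrac12J\langle\rho_{\rm loc}\rangle+\ln(e/\rho)\right]+o(|\Lambda|).$$

Since $\rho<N/e$, a smaller concentric cube holds $\rho|\Lambda|+o(|\Lambda|)$ cells of Lemma 2. Occupy these cells and leave the rest of $\Lambda$ to the small spheres. These macroscopically separated configurations give

$$\ln Z\ge\rho|\Lambda|(\mu+b-\ell)-o(|\Lambda|).$$

Thus $\frac12J\langle\rho_{\rm loc}\rangle\ge b-\ell-\ln(e/\rho)$, which is at least $b/2$ when $\rho\ge e^{-b/4}$. ∎

We next construct the lattice. Klartag showed that the roughly $d^2/2$ parameters of an ellipsoid can be used to reach density $cd^2$, starting from a random lattice [12]. We borrow that idea. A density bound alone is not enough here, because a dense lattice might have too few neighbors at the distances that dominate $I$. We therefore replace his stochastic process by one explicit deformation, similar to the identity perturbation used in ellipsoid fitting [13].

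*Proof of Lemma 2.* Let $L$ be a Haar-random lattice of density $N$. We use three results of Siegel and Rogers [14,15].

(a) For $k<d$, the mean of $\sum\Phi(w_1,\dots,w_k)$ over linearly independent $k$-tuples in $L$ is $N^k\int\Phi$.

(b) For $g\ge0$, $\mathbb E\big(\sum_{w\ne0}g(w)\big)^2\le\big(N\int g\big)^2+CN\int g^2$.

(c) Let a centered ball contain on average $V$ nonzero vectors, and let $d\ge\lceil k^2/4\rceil+3$. The $k$th moment of the number of pairs $\pm w$ in the ball exceeds that of a Poisson variable of mean $V/2$ by at most

$$\big[2\cdot3^{\lceil k^2/4\rceil}(3/4)^{d/2}+21\cdot5^{\lceil k^2/4\rceil}2^{-d}\big](V+1)^{k-1}.$$

Write $\hat w=w/|w|$ and $h(w)=d\ln|w|$, and set

$$H=d^{1/2-\delta/4},\qquad K=22\ln d,\qquad\kappa=6K .$$

Consider $k$-tuples of pairs $\pm w$ with $h(w)\le H+1$, where $k=O(H)$ and repetitions are allowed. By (a), the tuples whose distinct entries are linearly independent contribute exactly as for a Poisson process of pairs. By (c) and $H^2=o(d)$, the other tuples have mean number at most $e^{-d/10}$. Consequently, the mean of a sum of $\Phi$ over all such tuples differs from its Poisson value by at most $e^{-d/10}\sup|\Phi|$.

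Let $\mathcal S$ be the set of pairs $\pm u$ with $h(u)\le1$. Its size $n$ has mean $\bar n=eN/2$. Define

$$S=\sum_{\pm u\in\mathcal S}\Big(\hat u\hat u^{T}-\frac{\mathrm{Id}}{d}\Big),\qquad Q=\mathrm{Id}+\frac\kappa dS,\qquad Q(w)=w^TQw .$$

Also put $\chi(u,w)=(\hat u\cdot\hat w)^2-1/d$, and let $D_w$ be the sum of $\chi(u,w)$ over the pairs $\pm u\in\mathcal S$ other than $\pm w$. Call $L$ *good* if the following hold:

1. No nonzero vector has $h<-K$.
2. The operator norm of $S$ is at most $H/\kappa$.
3. For $j=1,\dots,\lceil H\rceil$, every nonzero $w$ with $h(w)\le j$ has $D_w\ge-j/(2\kappa)$.

*A lattice is good with high probability.* By (a), condition 1 fails with probability at most $Ne^{-K}\le d^{-20}$. For the other two conditions we need the Poisson bounds

$$\mathbb E\operatorname{tr}S^m\le e\,d\,m!\,(\bar n/d)^{m/2},\qquad \mathbb E D_w^m\le e^{16}\,m!\,(\sqrt{\bar n}/d)^m, \tag{8}$$

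valid for even $m$ and fixed $w$.

For the first, a summand $A$ of $S$ has $\mathbb EA=0$, $\|A\|\le1$ and $\mathbb EA^2\le\mathrm{Id}/d$. Thus $\mathbb Ee^{tA}\le(1+t^2/d)\mathrm{Id}$ for $|t|\le1$. Repeated use of the Golden-Thompson inequality, as in [16], gives $\mathbb E\operatorname{tr}e^{tS}\le d\,e^{\bar nt^2/d}$. Now take $t=\pm\sqrt{d/\bar n}$ and use $x^m\le m!\cosh x$.

For the second, $\mathbb E(\hat u\cdot\hat w)^{2k}\le(2k-1)!!/d^k$ implies $\mathbb E|\chi|^k\le2\,k!\,(2/d)^k$. Since $\mathbb E\chi=0$, we get $\mathbb Ee^{t\chi}\le1+16t^2/d^2$ for $|t|\le d/4$. Hence $\mathbb Ee^{tD_w}\le e^{16}$ at $t=\pm d/\sqrt{\bar n}$, which proves (8).

Fix an even $m_0\ge100/\delta$, and transfer (8) to the lattice. By Markov's inequality with $m=m_0$, condition 2 fails with probability at most $Cd(\kappa d^{-\delta/4})^{m_0}\le d^{-20}$. With $m=m_0j$, the mean number of pairs violating condition 3 at level $j$ is at most

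$$Ne^{j+16}\big(2\kappa m_0\sqrt{\bar n}/d\big)^{m}+(2\kappa)^me^{-d/10}\le d^2e^{j+16}d^{-25j}+e^{-d/20}.$$

Summing over $j$, we find that $L$ is bad with probability at most $3d^{-20}$.

*A good lattice has $Q(w)\ge1$ for all $w\ne0$.* There are three cases.

- If $h(w)\le1$, then $\hat w^TS\hat w=1-1/d+D_w\ge1/2$. Hence $Q(w)\ge e^{-2K/d}(1+3K/d)\ge1$.
- If $1<h=h(w)\le H$, condition 3 with $j=\lceil h\rceil\le2h$ gives $Q(w)\ge e^{2h/d}(1-h/d)\ge1$.
- If $h(w)>H$, condition 2 gives $Q(w)\ge e^{2H/d}(1-H/d)\ge1$.

The required lattice will be $(1+1/d)Q^{1/2}L$ for a suitable good $L$. Since $\operatorname{tr}Q=d$, we have $\det Q\le1$, so its density is at least $N/e$. Set $\lambda=1+2/d$. Two points in cells whose labels differ by $w$ are at a distance $r$ with

$$e^{-H/d}|w|\le\sqrt{Q(w)}\le r\le\lambda\sqrt{Q(w)}. \tag{9}$$

In particular, the balls form a cell system.

*The deformation preserves the attraction.* By (1), $\omega$ is convex and nonincreasing. So is $f(q)=\omega(\lambda\sqrt q)$. Define

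$$T=\sum_{h(w)>1}\Big[f(|w|^2)+\frac\kappa d\,|w|^2f'(|w|^2)\sum_{\pm u\in\mathcal S,\ u\nparallel w}\chi(u,w)\Big].$$

Only vectors with $|w|<2R$ contribute. If such a vector were parallel to a shorter $u$, then $L$ would contain a nonzero vector shorter than $R$, contrary to condition 1. For a good lattice the bracket is therefore the tangent-line approximation to $f(Q(w))$, and convexity gives $\sum_{w\ne0}f(Q(w))\ge T$.

By (a), the terms containing $\chi$ have mean zero. Using (3),

$$\mathbb ET=N\lambda^{-d}\int_{|r|>\lambda e^{1/d}}\omega\ \ge\ cNI .$$

It remains to discard the bad lattices. Convexity between $q/\lambda^2$ and $q$ gives $q|f'(q)|\le d\,\omega(\sqrt q)$. Since $\chi\ge-1/d$, it follows that

$$T\le(1+\kappa n/d)F,\qquad F=\sum_{|w|>1}\omega(w).$$

By (b) and (3), $\mathbb EF^2\le C(NI)^2$. By (c), $\mathbb En^4\le Cd^8$. Hölder's inequality then bounds $\mathbb E[T;\text{bad}]$ above by $CNI\cdot\kappa d\cdot d^{-5}$. Hence

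$$\mathbb E\Big[\sum_{w\ne0}f(Q(w));\ \text{good}\Big]\ge cNI. \tag{10}$$

*The corrections are negligible.* Since $(n-1)_+\ge\binom n2-\binom n3$, the quantity $G_0/z$ is at least the sum of the pair overlaps minus the sum of the triple overlaps. Undo the linear map $(1+1/d)Q^{1/2}$, whose determinant is at most $e$. Each exclusion ball is then contained in the ball of radius $R'=e^{2H/d}R$ about its label. The triple overlaps per site are thus at most

$$A_3=e\sum_{w\ne w',\ w,w'\ne0}\big|B(0,R')\cap B(w,R')\cap B(w',R')\big| .$$

For a good lattice, collinear triples do not contribute, because they span at least $2e^{-K/d}>2R'$. Apply (a), integrate first over $w'$, and rescale $w$. Since $h(w)\ge-K\ge-H$, Eqs. (2) and (3) give

$$\mathbb E[A_3;\text{good}]\le e^{1+6H}N^2v\int_{|r|\ge e^{-3H/d}}\omega\ \le\ e^{CH}N^2vI=o(NI). \tag{11}$$

The last step uses that $v$ is exponentially small.

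Finally, (9) and the monotonicity of $\psi_1$ give $2\Psi(Y)/M\le A_1$, where $A_1=\sum_{w\ne0}\psi_1(e^{-H/d}w)$. By (a), (4) and (6),

$$\mathbb EA_1\le15\,Ne^{H-\sqrt d}J=o(NJ). \tag{12}$$

Equations (10)–(12) show that some good lattice satisfies

$$\frac z2\sum_{w\ne0}f(Q(w))-zA_3-A_1\ge2c_1NJ .$$

The left side is a lower bound for $[G_0(Y)-2\Psi(Y)]/M$, apart from a boundary term that vanishes as the cube grows. ∎

We can now return to the question of a critical dimension. The one-component liquid is expected to end at $2^d\eta$ of order $d\ln d$ [17]. Let us call a state *liquid* under the much weaker requirement $\rho\sup g_{11}=o(d^{2-\delta})$. Theorem 1 says that, throughout the range (6), a liquid has $\rho<e^{-cNJ}$. There is then no liquid with an appreciable density of large spheres that could coexist with the small-sphere fluid.

This sets in before the mean-field instability. The exact osmotic second virial coefficient is

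$$B_2=\frac12\Big[1-\int_{|r|>1}\big(e^{G(\{0,r\})}-1\big)dr\Big].$$

By (3) and (4), $\psi(1)\le CJ$. Thus $B_2=\frac12[1+O(J)]$ for $J\le1$. At $J=d^{-1+2\delta}$, where the liquid has already been lost, $B_2$ still tends to its hard-core value $1/2$.

For comparison, the spinodal of the second virial EOS is $(1+\rho)(1+\rho_2\alpha^d)=\rho\rho_2v^2$, where $\rho_2\le z$ is the density of small spheres. It requires $zv^2>1$. For $\alpha>\sqrt2-1$ we have $I/v^2\to1$, so that EOS overestimates the activity needed to destroy the liquid by a factor of at least order $d^{1-2\delta}$. For $\alpha<\sqrt2-1$ the criterion $zv^2>1$ is misleading, because almost all of $v^2=\int\omega$ comes from separations forbidden by the core. The relevant mean-field parameter is then $J$ itself.

Lemma 1 also applies at fixed dimension and large asymmetry. The mechanism here is the familiar instability of sticky spheres toward highly coordinated packings [18].

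**Theorem 2.** *Fix $d\ge2$, $0<\theta<1$, $0<\rho_0<1/2$ and an integer $k\ge0$, and let $\tau$ be the kissing number of a lattice in $\mathbb R^d$. Let $\alpha\to0$ with $z\omega(1)=\theta\ln(1/\alpha)$. Then $B_2\to1/2$. However, in every translation-invariant Gibbs state with $\rho\le\rho_0$, the large spheres having at most $k$ others within distance $1+\alpha$ have density at most $\alpha^{\nu-o(1)}$, where*

$$\nu=\theta\big[(1-2\rho_0)\tau/2-k\big]-d .$$

*Proof.* Constants may now depend on $d$. Put $\varepsilon=z\omega(1)$. By (1), $\omega(r)$ is comparable to $(1+\alpha-r)^{(d+1)/2}$, so $y=O(\varepsilon\alpha^{(d-1)/2})$.

For $r\ge1$, the term of order $j$ in $\psi_1(r)$ is at most $Ce^jy^{j-1}j^{(d+1)/2}\varepsilon$, and it vanishes beyond $1+j\alpha$. The integral of $\psi_1$ outside the core is therefore $O(y\varepsilon)=o(1)$. So is its sum over the neighbors of a sphere in any packing. In particular, $|2B_2-1|\le C\alpha e^\varepsilon+o(1)\to0$.

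Fix $0<t<1$. Scale the lattice to minimum distance $1+t\alpha/2$, and use cells of radius $t\alpha/4$. There are no triple overlaps once $R<1/\sqrt3$. By (2), $G_0/M\ge(1-t)^d\tau\varepsilon/2$, up to a boundary term. Lemma 1 gives

$$\mu\le d\ln\frac4{t\alpha}-(1-2\rho_0)(1-t)^d\,\frac{\tau\varepsilon}2+1 .$$

By the insertion identity and (5), the density in question is at most $e^{\mu+k\varepsilon+o(1)}$. Let $\alpha\to0$ and then $t\to0$. ∎

As an example, take $\theta=0.9$, a fixed $\rho\le0.01$, and the lattices $D_4$ ($\tau=24$) and $D_5$ ($\tau=40$). As $\alpha\to0$, almost every large sphere has at least 8 near-contacts for $d=4$ and at least 15 for $d=5$. The coordination is thus at least the isostatic value $2d$, although $B_2$ shows no attraction.

Cell systems also test the finite-asymmetry prediction of Ref. [5] directly. Use ordinary volume units and $\mu_1=\ln(z_1\sigma_1^4)$, as is done there. The pressure $p$ of the mixture is at least that of the pure large spheres at the same $\mu_1$. Dilate $D_4$, whose number density is 2, by a factor $1+s$, and use cells of radius $s/2$. This gives

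$$\mu_1\le\tfrac12(1+s)^4p+4\ln(1/s)+\ln(32/\pi^2).$$

For $p=300$ and $s=1/150$, the bound is $\mu_1<176$. The critical point reported for $d=4$ and $\alpha=1/3$ has $p\simeq300$ and $\mu_1\gtrsim200$ (text and Fig. 5 of Ref. [5]). It therefore cannot be an equilibrium state.

In summary, size asymmetry alone segregates additive hard hyperspheres for every fixed size ratio in high dimension, and it does so at exponentially small reduced density. In the sense made precise above, increasing the dimension does not stabilize the predicted fluid-fluid transition.

Several questions remain open. We have proved local segregation, but not that the aggregates are macroscopic or crystalline, nor that the pressure is singular at finite $d$ and $\alpha$. Theorem 1 makes no assertion outside the range (6), in particular for a dense fluid of small spheres, or for $\rho>N/3$. It also does not cover the limit of fixed volume ratio studied in Ref. [6], where $1-\alpha$ is of order $1/d$. That nearly symmetric regime is the natural place to look for a stable consolute point.
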